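\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal U}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Hu}{\overline H}
\newcommand{\Hl}{\underline H}
\newcommand{\bo}{\partial\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\remark}{\medskip\noindent\textbf{Remark:\ }}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Null sets and boundary perturbations]{Sets of $p$-harmonic measure zero and the invariance of Perron solutions under boundary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

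\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded domain and $1<p<\infty$. We prove that continuous boundary data can be changed freely on a set $E\subset\bo$, without changing the Perron solution of the $p$-Laplace equation, if and only if $E$ has $p$-harmonic measure zero. Kim proved this for countable $E$; here $E$ is arbitrary. We also show that having $p$-harmonic measure zero is a local property and is preserved by countable unions of compact sets. This answers all four open problems stated by Kim. The data need to be continuous only at the points of $E$, but semicontinuity is not enough: for every $p\neq2$ we construct a three-valued Borel function on the boundary of a half ball which is not resolutive. In contrast, the characteristic function of a Borel set is resolutive in every bounded domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a bounded domain. The \emph{$p$-harmonic} functions in $\Omega$ are the continuous weak solutions of
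\[
\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0 .
\]
Perron's method assigns to each function $f$ on $\bo$ a lower and an upper solution $\Hl_f\leq\Hu_f$ of the Dirichlet problem. If they coincide, $f$ is \emph{resolutive} and we write $H_f$ for both. The \emph{$p$-harmonic measure} of $E\subset\bo$ is $\omega_p(x;E,\Omega)=\Hu_{\chi_E}(x)$, and we call $E$ \emph{null} if this function vanishes.

For $p=2$ the values of $f$ on a null set do not matter, because superharmonic functions can be added. For $p\neq2$ they cannot be added, and null sets may behave badly. Llorente-Manfredi-Wu \cite{LMW} covered the whole boundary of the half plane by finitely many of them. So it is not clear which sets have the following property.

\begin{defi}[Kim \cite{Kim}]
A set $E\subset\bo$ is a \emph{perturbation set} of $\Omega$ if every bounded function $g$ which agrees on $\bo\setminus E$ with some $f\in C(\bo)$ is resolutive and satisfies $H_g=H_f$.
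\end{defi}

Taking $f=0$ shows that a perturbation set is null. Several sufficient conditions are known. Bj\"orn-Bj\"orn-Shanmugalingam \cite{BBS1} proved that sets of $p$-capacity zero are perturbation sets; see \cite{BBM} for more general equations. In \cite{BBS2} they replaced the $p$-capacity by a smaller capacity, which sees $\bo$ only from inside $\Omega$. These theorems also cover certain quasicontinuous data. When $p>n$ and $\Omega$ is a ball, however, only the empty set has capacity zero in either sense. For $p>n$, Bj\"orn \cite{Bj} treated countable sets of exterior ray points. Using this work and the tug-of-war game of Peres-Sheffield \cite{PS}, Kim \cite[Theorem 5.3]{Kim} proved that a \emph{countable} set is a perturbation set if and only if it is null, and that for such sets both properties depend only on the part of $\Omega$ near the set. Kim's paper leaves four questions open \cite[Open Problems 6.1--6.3 and 1.1]{Kim}.
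\begin{itemize}
\item[(Q1)] Is every null set a perturbation set?
\item[(Q2)] Are the perturbation sets exactly those sets $E$ which are null in every bounded domain agreeing with $\Omega$ near $E$?
\item[(Q3)] Does a null set stay null in every such domain?
\item[(Q4)] Is the union of two compact null sets null?
\end{itemize}
A positive answer to (Q4) was known for disjoint sets in regular domains \cite[Theorem 11.17]{HKM}, when one of the sets has $p$-capacity zero \cite{Ku}, and under countability assumptions \cite[Theorems 5.5 and 5.6]{Kim}.

In this paper we answer all four questions affirmatively, for every $p$ and every bounded domain. Our main result, Theorem \ref{thm:main}, removes the countability assumption from Kim's characterization. It shows more: if $E$ is null and $f$ is bounded and continuous at the points of $E$, then $\Hu_f$ and $\Hl_f$ are unaffected by any change of $f$ on $E$, even an infinite one. Theorem \ref{thm:union} answers (Q4), also for countable unions. Along the way we find that sets of $p$-capacity zero are negligible for \emph{all} bounded data (Theorem \ref{thm:cap}).

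One would like null sets to be negligible for all bounded data as well. Theorem \ref{thm:example} shows that for $p\neq2$ this fails already for a compact null set and lower semicontinuous data, and that the perturbed function need not even be resolutive. This gives a negative answer to the question whether bounded Borel functions are resolutive (see \cite[Section 2]{Kim}). The function in our example takes three values. Two values cannot suffice, since Theorem \ref{thm:borel} shows that $\chi_E$ is resolutive for every Borel set $E$.

The positive results come from one energy estimate, Lemma \ref{lem:key}, which replaces the addition of supersolutions. Its constant does not depend on the energies of the functions being compared. The proof uses a nonlinear change of the unknown and a power of the difference as a test function, a device familiar from uniqueness proofs such as \cite{BM}.

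Section \ref{sec:def} collects the known results that we use. Section \ref{sec:energy} contains the energy estimate, and Section \ref{sec:local} derives from it a way of comparing Perron solutions near one boundary point at a time. The main results are proved in Section \ref{sec:main}. Section \ref{sec:game} deals with Borel sets and Section \ref{sec:example} with the counterexample. We close with two open problems.

\section{Definitions and preliminary results}\label{sec:def}

We put $A(\xi)=|\xi|^{p-2}\xi$ and write $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$ for the norms of $L^p(\Omega)$ and $W^{1,p}(\Omega)$. Functions in $W^{1,p}_0(D)$ are extended by zero. Subsets of $\bo$ are called open if they are relatively open.

A function $u\in W^{1,p}_{\rm loc}(\Omega)$ is a \emph{supersolution} if $\int A(\nabla u)\cdot\nabla\varphi\geq0$ for all nonnegative $\varphi\in C_0^\infty(\Omega)$. A lower semicontinuous function $u:\Omega\to(-\infty,\infty]$, $u\not\equiv\infty$, is \emph{$p$-superharmonic} if, for each open $D\Subset\Omega$ and each $h\in C(\overline D)$ which is $p$-harmonic in $D$, the inequality $h\leq u$ on $\partial D$ implies $h\leq u$ in $D$. Then $-u$ is called \emph{$p$-subharmonic}. The function $u_*(y)=\liminf_{\Omega\ni x\to y}u(x)$ is lower semicontinuous on $\bo$.

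\begin{defi}
For $f:\bo\to[-\infty,\infty]$, let $\U_f$ be the class of $p$-superharmonic functions $u$ which are bounded below and satisfy $u_*\geq f$. Put $\Lo_f=-\U_{-f}$, $\Hu_f=\inf\U_f$ and $\Hl_f=\sup\Lo_f$. A point $y\in\bo$ is \emph{regular} if $\Hu_f(x)\to f(y)$ as $x\to y$ for every $f\in C(\bo)$, and $\Omega$ is \emph{regular} if all its boundary points are.
\end{defi}

A superscript, as in $\Hu^{\Omega}_f$, indicates the domain when necessary. A set $Z$ has \emph{$p$-capacity zero} if there are functions $\psi_j\to0$ in $W^{1,p}(\R^n)$ with $0\leq\psi_j\leq1$ and $\psi_j=1$ in a neighborhood of $Z$. The following facts are in \cite[Chapters 3, 6, 7 and 9]{HKM} and will be used without further reference.

\begin{prop}\hfill
\begin{itemize}
\item[i)] $p$-harmonic functions satisfy Harnack's inequality and the strong maximum principle. A uniformly bounded family of them is equicontinuous on compact sets, and its locally uniform limits are $p$-harmonic.
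\item[ii)] $p$-superharmonicity is a local property. It is preserved by finite minima and by increasing limits that are not identically $\infty$. A bounded $p$-superharmonic function is a supersolution, and every supersolution has a $p$-superharmonic representative. A $p$-superharmonic function equals its essential lower limit at every point, so an a.e.\ inequality between two such functions holds everywhere.
\item[iii)] Let $D$ be bounded and open, and $\sigma\in W^{1,p}(D)$. In the class of $w\in\sigma+W^{1,p}_0(D)$ with $w\geq\sigma$ a.e.\ there is a unique $v$, the solution of the obstacle problem, such that $\int_D A(\nabla v)\cdot\nabla(w-v)\geq0$ for all $w$ in the class. It is the smallest supersolution in $W^{1,p}(D)$ lying above $\sigma$.
\item[iv)] $\Hl_f\leq\Hu_f$, and each is $p$-harmonic or identically $\pm\infty$. For bounded $f$, the function $\Hu_f$ is the pointwise limit of a sequence in $\U_f$. Continuous functions are resolutive. If $\phi$ is Lipschitz on $\R^n$, then $H_\phi$ is the unique $p$-harmonic function in $\phi+W^{1,p}_0(\Omega)$, and $\|\nabla H_\phi\|_p\leq\|\nabla\phi\|_p$.
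\item[v)] The irregular boundary points form a set of $p$-capacity zero. Points satisfying an exterior cone condition are regular. Every domain can be exhausted by regular domains.
\end{itemize}
\end{prop}

By Harnack's inequality, if $\omega_p(x;E_j,\Omega)\to0$ at one point $x$, then the same holds at every point. Restricting upper functions shows that $\omega_p(x;E,\Omega')\leq\omega_p(x;E,\Omega)$ if $x\in\Omega'\subset\Omega$ and $E\subset\partial\Omega'\cap\bo$. Moreover,
\begin{equation}\label{eq:outer}
\omega_p(x;E,\Omega)=\inf\{\omega_p(x;G,\Omega): E\subset G\subset\bo,\ G\text{ open}\}.
\end{equation}
Indeed, if $u\in\U_{\chi_E}$ and $0<t<1$, then $G=\{u_*>t\}$ is open, contains $E$, and $u/t\in\U_{\chi_G}$.

\begin{defi}
A set $E\subset\bo$ is \emph{locally null} if each of its points is the center of a ball $B$ for which $E\cap B$ is null. A bounded domain $\tilde\Omega$ \emph{agrees with $\Omega$ near $E$} if $\tilde\Omega\cap U=\Omega\cap U$ for some open $U\subset\R^n$ containing $E$. As in \cite{Kim}, $E$ is of \emph{$\Omega$-absolute $p$-harmonic measure zero} if it is null with respect to every such $\tilde\Omega$.
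\end{defi}

The next two theorems are needed only in Sections \ref{sec:game} and \ref{sec:example}, respectively.

\begin{thm}[Martin \cite{Ma1}]\label{thm:martin}
Consider a two-player game of perfect information with countably many possible moves, in which a player with no legal move loses. If the set of infinite plays won by player I is Borel, then one of the players has a winning strategy.
\end{thm}

\begin{thm}[Llorente-Manfredi-Wu \cite{LMW}]\label{thm:lmw}
If $p\neq2$, then $\R$ is a union of finitely many sets of $p$-harmonic measure zero with respect to the upper half plane.
\end{thm}

\section{An energy estimate and sets of $p$-capacity zero}\label{sec:energy}

If $u$ is a supersolution, then $u+\psi$ usually is not. The next lemma measures how far the comparison principle can fail for $u+\psi$.

\begin{lem}\label{lem:key}
Let $D\subset\Omega$ be open, and let $u,v,\psi\in W^{1,p}(D)$ with $|u|,|v|\leq M$ and $\psi\geq0$. Suppose that $z=(v-u-\psi)_+\in W^{1,p}_0(D)$ and that
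\begin{equation}\label{eq:hyp}
\int_D A(\nabla v)\cdot\nabla\varphi\leq0\leq\int_D A(\nabla u)\cdot\nabla\varphi
\end{equation}
for all $\varphi\in W^{1,p}_0(D)$ with $0\leq\varphi\leq z$. Then for every $\ep>0$,
\[
\|(z-\ep)_+\|_{1,p}\leq C\|\nabla\psi\|_{L^p(\{z>0\})},
\]
where $C$ depends only on $p$, $M$, $\ep$ and $\Omega$.
\end{lem}

\begin{proof}
After an affine change of values we may assume that $0\leq u,v\leq1$, and we may take $\ep\leq1$. Put
\[
\Phi(t)=t+\tfrac\ep2\,t(1-t),\qquad \Psi(t)=t-\tfrac\ep2\,t(1-t).
\]
On $[0,1]$ we have $\frac12\leq\Phi',\Psi'\leq\frac32$ and $\Psi''=-\Phi''=\ep$. Let $U=\Phi(u)$, $V=\Psi(v)$ and $w=(V-U-\psi)_+$. Then $z-\ep/4\leq w\leq z\leq1$.

The functions $\Psi'(v)^{p-1}w^p$ and $\Phi'(u)^{p-1}w^p$ belong to $W^{1,p}(D)$ and lie between $0$ and a constant multiple of $z$. So they belong to $W^{1,p}_0(D)$, and we can use them in the first and the second inequality of \eqref{eq:hyp}, respectively. This gives
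\begin{align*}
\int_D A(\nabla V)\cdot\nabla (w^p)+(p-1)\ep\int_D\Psi'(v)^{-2}|\nabla V|^pw^p&\leq0,\\
\int_D A(\nabla U)\cdot\nabla (w^p)-(p-1)\ep\int_D\Phi'(u)^{-2}|\nabla U|^pw^p&\geq0.
\end{align*}
Let $J=\int_D w^p(|\nabla U|^p+|\nabla V|^p)<\infty$. We subtract the two inequalities, and then use $(A(\xi)-A(\eta))\cdot(\xi-\eta)\geq0$ and H\"older's inequality:
\begin{align*}
\tfrac49(p-1)\ep J&\leq-p\int_D w^{p-1}\bigl(A(\nabla V)-A(\nabla U)\bigr)\cdot(\nabla V-\nabla U-\nabla\psi)\\
&\leq p\int_D w^{p-1}\bigl(|\nabla U|^{p-1}+|\nabla V|^{p-1}\bigr)|\nabla\psi|\\
&\leq2p\,J^{1-1/p}\|\nabla\psi\|_{L^p(\{z>0\})}.
\end{align*}
Hence $J^{1/p}\leq C(p)\ep^{-1}\|\nabla\psi\|_{L^p(\{z>0\})}$. On $\{z>\ep\}$ we have $w\geq\ep/2$ and $|\nabla z|\leq2|\nabla U|+2|\nabla V|+|\nabla\psi|$. Therefore
\[
\|\nabla(z-\ep)_+\|_p\leq C(p)\ep^{-2}\|\nabla\psi\|_{L^p(\{z>0\})},
\]
and Poincar\'e's inequality in $W_0^{1,p}(\Omega)$ finishes the proof.
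\end{proof}

\remark If $u$ and $v$ are bounded and $p$-harmonic in $D$, and $z$ vanishes a.e.\ outside a compact subset of $D$, then the conclusion holds even when $u$ and $v$ have infinite energy: apply the lemma in a smaller open set. Also, the first inequality in \eqref{eq:hyp} holds if $v$ solves an obstacle problem in an open set containing $D$ and the obstacle is at most $u+\psi$ in $D$, since $v-\varphi$ is then admissible.

\medskip
Let $u$ be bounded and $p$-superharmonic in $\Omega$, and let $\psi\in W^{1,p}(\Omega)$ be bounded and nonnegative. Exhaust $\Omega$ by domains $D_1\Subset D_2\Subset\cdots$, and let $v_k$ be the $p$-superharmonic solution of the obstacle problem in $D_k$ with $\sigma=u+\psi$. By minimality, $v_k\leq v_{k+1}\leq\sup u+\sup\psi$ in $D_k$, and
\[
R(u+\psi):=\lim_{k\to\infty}v_k
\]
is the smallest $p$-superharmonic function in $\Omega$ which lies above $u+\psi$ a.e.

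\begin{lem}\label{lem:R}
Let $u$ and $\psi$ be as above.
\begin{itemize}
\item[i)] For $\ep>0$, the function $\rho=(R(u+\psi)-u-\psi-\ep)_+$ belongs to $W^{1,p}_0(\Omega)$ and $\|\rho\|_{1,p}\leq C\|\nabla\psi\|_p$. Here $C$ depends only on $p$, $\ep$, $\Omega$ and bounds for $|u|$ and $\psi$.
\item[ii)] If $\psi_j\geq0$ are uniformly bounded and $\|\psi_j\|_{1,p}\to0$, then $R(u+\psi_j)\to u$ in $L^p(\Omega)$.
\item[iii)] If uniformly bounded $p$-harmonic functions $h_j$ decrease to $h$, then $R(h_j+\psi)\to R(h+\psi)$ in $L^p(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
For i), apply Lemma \ref{lem:key} to $u$, $v_k$, $\psi$ in $D_k$ and pass to the weak limit in $W^{1,p}_0(\Omega)$. Part ii) follows from i), since $\ep$ is arbitrary.

For iii), put $s=R(h+\psi)$ and $s_j=R(h_j+\psi)$. The $s_j$ decrease to some $s_\infty\geq s$, and we must show that $s_\infty\leq s$ a.e. Fix $\ep,\delta>0$. By i), the functions $\rho_j=(s_j-h_j-\psi-\ep)_+$ have a weak cluster point $\rho\in W^{1,p}_0(\Omega)$. Choose $\zeta\in C_0^\infty(\Omega)$ with $\|\rho-\zeta\|_{1,p}<\delta$. Let $D$ be any open set with $\supp\zeta\subset D\Subset\Omega$, and choose $i_0$ with $h_{i_0}\leq h+\ep$ in $D$. By Mazur's lemma, some finite convex combination $\bar\rho$ of the $\rho_i$, $i\geq i_0$, satisfies $\|\bar\rho-\zeta\|_{1,p}<\delta$. If $j$ exceeds all the indices used, then $s_j\leq s_i\leq s+2\ep+\rho_i$ a.e.\ in $D$ for each of them, and so
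\[
s_j\leq s+2\ep+\bar\rho\quad\text{a.e.\ in }D.
\]
Put $\psi'=2\ep+|\bar\rho-\zeta|$, and let $v_k\leq s_j$ be the solutions of the obstacle problems that define $s_j$, with $D_k\supset D$. We have $v_k\leq s+\psi'$ a.e.\ in $D\setminus\supp\zeta$, and the obstacle $h_j+\psi$ is at most $s+\psi'$ a.e.\ in $D$. So Lemma \ref{lem:key} applies to $s$, $v_k$, $\psi'$ in $D$. Letting $k\to\infty$, we get
\[
\|(s_\infty-s-3\ep)_+\|_{L^p(D)}\leq (C+1)\delta,
\]
with $C$ independent of $D$ and $\delta$. Now let $D$ increase to $\Omega$, then $\delta\to0$, and then $\ep\to0$.
\end{proof}

The idea of raising an obstacle by a function of small Sobolev norm comes from \cite{BBS1}, where the data have finite energy. Lemma \ref{lem:R} lets us use it for any bounded data.

\begin{thm}\label{thm:cap}
If two bounded functions $f$ and $g$ on $\bo$ agree outside a set $Z$ of $p$-capacity zero, then $\Hu_f=\Hu_g$ and $\Hl_f=\Hl_g$.
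\end{thm}

\begin{proof}
Assume that $0\leq f,g\leq1$, and let $u\in\U_f$ with $0\leq u\leq1$. Take $\psi_j$ as in the definition of $p$-capacity zero. Then $R(u+\psi_j)\geq u$ in $\Omega$, and $R(u+\psi_j)\geq1$ near $Z$. Thus $R(u+\psi_j)\in\U_g$. By Lemma \ref{lem:R} ii), $\Hu_g\leq u$ a.e., hence everywhere. So $\Hu_g\leq\Hu_f$, and the rest follows by symmetry.
\end{proof}

\begin{cor}\label{cor:lsc}
Bounded semicontinuous functions on $\bo$ are resolutive. If uniformly bounded lower semicontinuous functions $g_k$ increase to $g$, then $H_{g_k}\to H_g$. The same holds for decreasing sequences of upper semicontinuous functions.
\end{cor}

\begin{proof}
Let $h=\lim_k\Hl_{g_k}\leq\Hl_g$. Comparison with the continuous minorants of $g_k$ shows that $h_*\geq g$ at every regular point. So $h\in\U_{\min(g,h_*)}$, and $\min(g,h_*)=g$ outside a set of $p$-capacity zero. Theorem \ref{thm:cap} gives $\Hu_g\leq h$. This proves resolutivity and convergence in the lower semicontinuous case. For the other case, change signs.
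\end{proof}

\section{Localization of Perron solutions}\label{sec:local}

In this section we show that an inequality between boundary data near a point passes to the Perron solutions in a weak sense, and that such weak inequalities can be patched together.

\begin{defi}
Let $y\in\bo$, and let $u$ and $v$ be defined in $\Omega$ near $y$. We write $v\preceq_yu$ if for every $\ep>0$ there are a ball $B$ centered at $y$ and $\rho\in W^{1,p}_0(\Omega)$ such that $v\leq u+\ep+\rho$ a.e.\ in $\Omega\cap B$.
\end{defi}

This relation is transitive and is preserved when a constant is added to both sides. If $v\preceq_yu+c$ for all $c>0$, then $v\preceq_yu$. Since $\rho$ can be multiplied by a cutoff function, the relation is the same for two domains which agree near $y$.

\begin{lem}\label{lem:patch}
Let $u$ and $v$ be bounded and $p$-harmonic in $\Omega$. If $v\preceq_yu$ for every $y\in\bo$, then $v\leq u$ in $\Omega$.
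\end{lem}

\begin{proof}
Fix $\ep>0$. Cover $\bo$ by finitely many of the balls in the definition, and add the absolute values of the corresponding functions. We get $\rho\in W^{1,p}_0(\Omega)$ such that $v\leq u+\ep+\rho$ a.e.\ outside a compact subset of $\Omega$. Let $\zeta_j\in C_0^\infty(\Omega)$ tend to $\rho$ in $W^{1,p}(\Omega)$, and put $\psi_j=\ep+|\rho-\zeta_j|$. Then $(v-u-\psi_j)_+$ vanishes a.e.\ outside a compact set, so Lemma \ref{lem:key} gives $\|(v-u-\psi_j-\ep)_+\|_p\to0$. Hence $v\leq u+2\ep$.
\end{proof}

\begin{thm}\label{thm:local}
Let $\Omega$ and $\Omega'$ be bounded domains with $\Omega\cap B=\Omega'\cap B$, where $B$ is a ball centered at $y\in\bo$. Let $f_j:\bo\to\R$ and $g_j:\partial\Omega'\to\R$ be uniformly bounded, with $g_j\leq f_j$ on $B\cap\bo$. If $\Hu^{\Omega}_{f_j}\to u$ and $\Hu^{\Omega'}_{g_j}\to v$ pointwise, then $v\preceq_yu$.
\end{thm}

\begin{proof}
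Assume that all data take values in $[0,1]$, and write $B=B(y,4r)$. Let $D=\Omega\cap B(y,2r)$ and $\psi=2\dist(\cdot,B(y,r))/r$. Fix $\ep>0$, and let $C$ be the constant of Lemma \ref{lem:key} for $M=1$. Let $\mathcal C$ be the class of measurable functions $w:\Omega\cap B(y,r)\to[-1,1]$ such that $w\leq\ep+\rho$ a.e.\ for some $\rho\in W^{1,p}_0(\Omega)$ with $\|\rho\|_{1,p}\leq C\|\nabla\psi\|_p$. By weak compactness, $\mathcal C$ is closed under pointwise limits. It is therefore enough to prove that
\begin{equation}\label{eq:class}
\Hu^{\Omega'}_{g_j}-s\in\mathcal C\quad\text{whenever $s\in\U_{f_j}$ and $0\leq s\leq1$}.
\end{equation}

Define $g$ on $\partial\Omega'$ by $g=s_*$ in $\overline{B(y,3r)}$ and $g=1$ elsewhere. It is lower semicontinuous and $g\geq g_j$. Take Lipschitz functions $\phi_k:\R^n\to[0,1]$ which increase to $g$ on $\partial\Omega'$. Let $\eta:\R^n\to[0,1]$ be Lipschitz, equal to $1$ on $B(y,2r)$ and to $0$ outside $B(y,3r)$. Put
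\[
v_k=H^{\Omega'}_{\phi_k},\qquad u_k=H^\Omega_{\eta\phi_k}.
\]
Since $s\in\U_{\eta\phi_k}$, we have $u_k\leq s$. The function $z=(v_k-u_k-\psi)_+\in W^{1,p}(D)$ vanishes outside $B(y,3r/2)$ and satisfies $z\leq|v_k-\phi_k|+|u_k-\eta\phi_k|$. Hence $z\in W^{1,p}_0(D)$. By Lemma \ref{lem:key}, $v_k-u_k\in\mathcal C$, and so $v_k-s\in\mathcal C$. By Corollary \ref{cor:lsc}, $v_k\to H^{\Omega'}_g\geq\Hu^{\Omega'}_{g_j}$. This proves \eqref{eq:class}.
\end{proof}

\remark These two results already answer (Q1). Let $E$ be null, $f\in C(\bo)$, and $M,c>0$. Near $y\in\bo$ we have $f+M\chi_E\leq f(y)+c+M\chi_E$ and $f(y)-c\leq f$. Theorem \ref{thm:local}, applied to constant sequences, gives
\[
\Hu_{f+M\chi_E}\preceq_yf(y)+c\preceq_yH_f+2c.
\]
By Lemma \ref{lem:patch}, $\Hu_{f+M\chi_E}\leq H_f$, and symmetrically $\Hl_{f-M\chi_E}\geq H_f$. For the main theorem we need a uniform version of this argument.

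\begin{lem}\label{lem:uniform}
Let $K\subset O\subset\bo$ with $K$ compact and $O$ open, and let $f:\bo\to[0,1]$ be continuous at each point of $K$. For $x_0\in\Omega$ and $\ep>0$ there is $\delta>0$ with the following property. If $a,b:\bo\to[0,1]$ satisfy
\[
a=b\ \text{ on }\bo\setminus K,\qquad b\geq f,\qquad\omega_p(x_0;O\cap\{a>f\},\Omega)<\delta,
\]
then $\Hu_a(x_0)\leq\Hu_b(x_0)+\ep$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $a_j,b_j$ for $\delta=1/j$. Put $E_j=O\cap\{a_j>f\}$, so that $\omega_p(\cdot;E_j,\Omega)\to0$ in $\Omega$. Along a subsequence, $\Hu_{a_j}\to v$ and $\Hu_{b_j}\to u$, where $u$ and $v$ are $p$-harmonic and $v(x_0)\geq u(x_0)+\ep$.

If $y\in\bo\setminus K$, then $v\preceq_yu$ by Theorem \ref{thm:local}. Let $y\in K$ and $c>0$. In a neighborhood of $y$ which does not depend on $j$,
\[
a_j\leq f(y)+c+\chi_{E_j}\quad\text{and}\quad f(y)-c\leq b_j.
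\]
Theorem \ref{thm:local} gives $v\preceq_yf(y)+c\preceq_yu+2c$, so again $v\preceq_yu$. Lemma \ref{lem:patch} yields $v\leq u$, a contradiction.
\end{proof}

\section{Main results for perturbation sets and null sets}\label{sec:main}

We first treat lower semicontinuous data.

\begin{prop}\label{prop:lsc}
Let $E\subset\bo$ be locally null. Let $f$ be bounded and lower semicontinuous on $\bo$, and continuous on an open set containing $E$. Let $g=\infty$ on $E$ and $g=f$ elsewhere. Then $\Hu_g=H_f$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $0\leq f\leq M$. We claim that there is a decreasing sequence of open sets $G^j\supset E$ such that the functions $H_{\max(f,M\chi_{G^j})}$ decrease to $H_f$. We may take $M=1$. By using a countable dense subset of $\Omega$ and finite intersections, it suffices to find, for given $x_0\in\Omega$ and $\ep>0$, an open set $G\supset E$ with
\begin{equation}\label{eq:step1}
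H_{\max(f,\chi_G)}(x_0)\leq H_f(x_0)+\ep.
\end{equation}

Choose an open set $O\supset E$ on which $f$ is continuous and which is covered by balls $B$ with $E\cap B$ null. Choose open sets $V_k\Subset O_k\Subset O$, $k\geq1$, such that $\bigcup_kV_k=O$, the family $\{\overline{O_k}\}$ is locally finite in $O$, and each $E\cap\overline{O_k}$ is null. Let $\delta_k$ be given by Lemma \ref{lem:uniform} for $\overline{V_k}$, $O_k$, $f$, $x_0$ and $2^{-k}\ep$. By \eqref{eq:outer} there are open sets $G_k\supset E\cap\overline{O_k}$ with $\omega_p(x_0;G_k,\Omega)<\delta_k$. The set
\[
G=O\setminus\bigcup_k(\overline{O_k}\setminus G_k)
\]
is open, contains $E$, and satisfies $G\cap O_k\subset G_k$. Put $a_0=f$ and $a_k=\max(f,\chi_{G\cap(V_1\cup\dots\cup V_k)})$. Then $a_k=a_{k-1}$ outside $V_k$, and $O_k\cap\{a_k>f\}\subset G_k$. So Lemma \ref{lem:uniform} gives
\[
H_{a_k}(x_0)\leq H_{a_{k-1}}(x_0)+2^{-k}\ep.
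\]
The $a_k$ are lower semicontinuous and increase to $\max(f,\chi_G)$. Hence \eqref{eq:step1} follows from Corollary \ref{cor:lsc}.

\emph{Step 2.} Assume that $0\leq f\leq1$, and fix $\ep>0$. Starting from $f_0=f$ and $\psi_0=0$, we construct increasing sequences $f_k$, $\psi_k$ and $s_k=R(H_{f_k}+\psi_k)$. Note that $s_0=H_f$.

Apply Step 1 to $f_{k-1}$ with $M=k$. By Lemma \ref{lem:R} iii), there is an open set $G\supset E$ such that the functions
\[
f_k=\max(f_{k-1},k\chi_G),\qquad s_k'=R(H_{f_k}+\psi_{k-1})
\]
satisfy $\|s_k'-s_{k-1}\|_p\leq2^{-k}\ep$. The function $f_k$ is lower semicontinuous, takes values in $[0,k]$, and equals $k$ near $E$, so Step 1 applies to it in turn. By Lemma \ref{lem:R} ii), there is $\theta\in W^{1,p}(\R^n)$ with $0\leq\theta\leq k$, equal to $k$ near the set of irregular points, such that $\|R(s_k'+\theta)-s_k'\|_p\leq2^{-k}\ep$. Put $\psi_k=\psi_{k-1}+\theta$. Then $s_{k-1}\leq s_k\leq R(s_k'+\theta)$, and so $\|s_k-s_{k-1}\|_p\leq2^{1-k}\ep$.

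At regular points $(s_k)_*\geq(H_{f_k})_*\geq f_k$, and at irregular points $(s_k)_*\geq k\geq f_k$. The limit $s=\lim_ks_k$ satisfies $\|s-H_f\|_p\leq2\ep$, so it is $p$-superharmonic, and $s_*\geq\sup_kf_k\geq g$. Thus $H_f\leq\Hu_g\leq s$. Since $\ep$ is arbitrary, $\Hu_g=H_f$ a.e., and hence everywhere.
\end{proof}

\begin{thm}\label{thm:main}
Let $1<p<\infty$, let $\Omega\subset\R^n$ be a bounded domain, and let $E\subset\bo$ be an arbitrary set. The following are equivalent.
\begin{itemize}
\item[i)] $E$ has $p$-harmonic measure zero with respect to $\Omega$.
\item[ii)] $E$ is locally null.
\item[iii)] $E$ has $\Omega$-absolute $p$-harmonic measure zero.
\item[iv)] $E$ is a perturbation set of $\Omega$.
\item[v)] $E$ is a perturbation set of every bounded domain which agrees with $\Omega$ near $E$.
\item[vi)] If $f:\bo\to\R$ is bounded and continuous at each point of $E$, and $g:\bo\to[-\infty,\infty]$ equals $f$ on $\bo\setminus E$, then
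\[
\Hu_g=\Hu_f\quad\text{and}\quad\Hl_g=\Hl_f .
\]
\end{itemize}
\end{thm}

\begin{proof}
The implications $vi)\Rightarrow iv)\Rightarrow i)\Rightarrow ii)$ and $v)\Rightarrow iii)\Rightarrow i)$ are immediate. We prove $ii)\Rightarrow vi)$ and then $i)\Rightarrow v)$.

$ii)\Rightarrow vi)$ Let $\ep>0$, and let $\phi$ be bounded and lower semicontinuous on $\bo$ with $\phi\geq f$ on $\bo\setminus E$. We claim that there is a bounded lower semicontinuous function $f^\sharp$, continuous on an open set containing $E$, such that
\begin{equation}\label{eq:sharp}
f-\ep\leq f^\sharp\leq\max(f,\phi).
\end{equation}
To see this, assume that $0\leq f,\phi\leq1$. Let $O\supset E$ be the union of all open sets on which the oscillation of $f$ is less than $\ep$. A partition of unity gives $f_0\in C(O)$ with $f-\ep\leq f_0\leq f$ on $O$. Let $d(x)=\min\{1,\dist(x,\bo\setminus O)\}$. Put $f^\sharp=\phi$ outside $O$, and
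\[
f^\sharp(x)=\max\Bigl\{f_0(x),\ \inf_{z\in\bo}\Bigl(\phi(z)+\frac{|x-z|}{d(x)}\Bigr)\Bigr\},\qquad x\in O.
\]
Then \eqref{eq:sharp} holds and $f^\sharp$ is continuous on $O$. It is lower semicontinuous at the other points because $f^\sharp(x)\geq\inf\{\phi(z):|z-x|\leq d(x)\}$.

Now let $u\in\U_f$ be bounded, and take $\phi=u_*$. Then $f^\sharp\leq u_*$, and Proposition \ref{prop:lsc} gives $\Hu_g\leq H_{f^\sharp}+\ep\leq u+\ep$. Together with a change of sign, this shows that
\begin{equation}\label{eq:half}
\Hu_g\leq\Hu_f\quad\text{and}\quad\Hl_g\geq\Hl_f
\end{equation}
for every pair $f,g$ as in vi).

Next let $u\in\U_g$, and take $\phi=\min(u_*,\sup f)$. Then $\min(f^\sharp,\phi)=f^\sharp$ outside $E$. The function $f^\sharp$ is resolutive, so the second inequality in \eqref{eq:half}, applied to this pair, gives
\[
\Hu_f-\ep\leq H_{f^\sharp}\leq\Hl_{\min(f^\sharp,\phi)}\leq u.
\]
Thus $\Hu_f\leq\Hu_g$, and by a change of sign $\Hl_f\geq\Hl_g$. This proves vi).

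$i)\Rightarrow v)$ Let $\tilde\Omega\cap U=\Omega\cap U$, where $U\supset E$ is open. Let $B\Subset U$ be a ball and $v=\omega_p(\cdot;E\cap B,\tilde\Omega)$. If $y\in\partial\tilde\Omega\cap U$, Theorem \ref{thm:local} gives $v\preceq_y\omega_p(\cdot;E,\Omega)=0$. If $y\in\partial\tilde\Omega\setminus U$, then $\chi_{E\cap B}=0$ near $y$, and the same theorem gives $v\preceq_y0$. By Lemma \ref{lem:patch}, $v=0$. So $E$ is locally null with respect to $\tilde\Omega$, and the implication $ii)\Rightarrow iv)$ for $\tilde\Omega$ completes the proof.
\end{proof}

This answers (Q1)--(Q3). The next theorem answers (Q4).

\begin{thm}\label{thm:union}
Let $1<p<\infty$, and let $\Omega$ be any bounded domain.
\begin{itemize}
\item[i)] If $E\subset\bo$ is null and $F\subset\bo$ is closed, then
\[
\omega_p(\cdot;E\cup F,\Omega)=\omega_p(\cdot;F,\Omega).
\]
\item[ii)] A countable union of compact null sets is null.
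\end{itemize}
\end{thm}

\begin{proof}
i) Let $f_j\in C(\bo)$ decrease to $\chi_F$. By Theorem \ref{thm:main} and Corollary \ref{cor:lsc},
\[
\omega_p(\cdot;E\cup F,\Omega)\leq\Hu_{f_j+\chi_E}=H_{f_j}\to\omega_p(\cdot;F,\Omega).
\]

ii) Let $K_1,K_2,\dots$ be compact null sets, $x_0\in\Omega$ and $\ep>0$. We choose open sets $\emptyset=G_0\subset G_1\subset\cdots$ with $K_k\subset G_k$ and $\omega_p(x_0;\overline{G_k},\Omega)<\ep$. This is possible by \eqref{eq:outer}, because $\overline{G_{k-1}}\cup K_k$ is compact and, by i), has $p$-harmonic measure less than $\ep$ at $x_0$. By Corollary \ref{cor:lsc}, $\omega_p(x_0;\bigcup_kG_k,\Omega)\leq\ep$.
\end{proof}

\remark Part ii), applied to single points, shows that a countable set is null as soon as each of its points is. Thus Theorems \ref{thm:main} and \ref{thm:union} contain the equivalence of conditions i)--vi) in \cite[Theorem 5.3]{Kim}, as well as \cite[Theorems 5.4--5.6]{Kim}.

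\section{A game for the $p$-harmonic measure of Borel sets}\label{sec:game}

An uncountable set cannot be tested one point at a time. For Borel sets, compact subsets take over the role of points.

\begin{thm}\label{thm:borel}
Let $1<p<\infty$, let $\Omega$ be a bounded domain, and let $E\subset\bo$ be a Borel set. Then $\chi_E$ is resolutive, and for every $x_0\in\Omega$,
\begin{equation}\label{eq:inner}
\omega_p(x_0;E,\Omega)=\sup\{\omega_p(x_0;K,\Omega):K\subset E\text{ compact}\}.
\end{equation}
In particular, $E$ is a perturbation set if and only if all its compact subsets are null.
\end{thm}

We approximate the Dirichlet problem by a recursion on a finitely branching tree. On this tree we use the auxiliary game from Martin's proof of the determinacy of Blackwell games \cite{Ma2}; see also \cite{AFPS} for approximation by closed sets in that setting. Peres-Sheffield \cite{PS} observed that such determinacy results give values to variants of tug-of-war. To reach Perron solutions we need every branch of the tree to converge to a boundary point at a uniform rate, and the next lemma makes this possible.

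By a \emph{pair on $D$} we mean continuous functions $u,v:\overline D\to[0,1]$ which are $p$-harmonic in the open set $D\Subset\Omega$. A function $\rho$ is \emph{$\delta$-small} if $0\leq\rho\in C(\Omega)\cap W^{1,p}(\Omega)$ and $\|\rho\|_{1,p}<\delta$.

\begin{lem}\label{lem:tight}\hfill
\begin{itemize}
\item[i)] Let $B_0\Subset\Omega$ be a ball centered at $x_0$, and let $\ep>0$. There is $\delta>0$ such that, for every pair on any $D\supset B_0$ and every $\delta$-small $\rho$, the inequality $v\leq u+\rho$ on $\partial D$ implies $v(x_0)\leq u(x_0)+\ep$.
\item[ii)] Let $\psi\geq0$ be Lipschitz on $\R^n$, and let $\delta>0$. There is a compact set $Q\subset\Omega$ such that, for every pair on any $D\supset Q$ with $v\leq u+\psi$ on $\partial D$, there is a $\delta$-small $\rho$ with $v\leq u+\psi+\rho$ on $\overline D\setminus Q$.
\end{itemize}
\end{lem}

\begin{proof}
i) Lemma \ref{lem:key}, with $\psi=\rho+\ep/4$ and with $\ep/4$ in place of $\ep$, gives $\|(v-u-\ep/2)_+\|_{L^p(B_0)}\leq(C+1)\delta$. If $v(x_0)>u(x_0)+\ep$, then by equicontinuity the left side is at least a positive constant depending only on $p$, $B_0$ and $\ep$. This is impossible for small $\delta$.

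ii) Suppose that for each $Q_j=\{x\in\Omega:\dist(x,\bo)\geq1/j\}$ there is a counterexample $u_j,v_j$ on $D_j\supset Q_j$. Fix $\ep>0$ such that the constant $4\ep$ is $\delta/3$-small. The functions
\[
w_j=(v_j-u_j-\psi-2\ep)_+
\]
are continuous and compactly supported in $D_j$. By Lemma \ref{lem:key}, applied with $\psi+\ep$, they are bounded in $W^{1,p}_0(\Omega)$. Along a subsequence they converge weakly and locally uniformly to some nonnegative $w\in C(\Omega)\cap W^{1,p}_0(\Omega)$.

Apply Lemma \ref{lem:key} again, now with $\psi+w+3\ep$. The function $z$ in that lemma is $z_j=(w_j-w-\ep)_+$. The sets $\{z_j>0\}$ eventually miss each compact subset of $\Omega$, so
\[
\|(w_j-w-2\ep)_+\|_{1,p}\leq C\|\nabla(\psi+w)\|_{L^p(\{z_j>0\})}\to0.
\]
Choose $\zeta\in C_0^\infty(\Omega)$ with $\|w-\zeta\|_{1,p}<\delta/3$. For large $j$ we have $\supp\zeta\subset Q_j$, and $\rho=4\ep+|w-\zeta|+(w_j-w-2\ep)_+$ is $\delta$-small. On $\overline{D_j}\setminus Q_j$ we then have $v_j-u_j-\psi\leq2\ep+w_j\leq\rho$, a contradiction.
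\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
For compact $K\subset E$ we have $\omega_p(\cdot;K,\Omega)=\Hl_{\chi_K}\leq\Hl_{\chi_E}$ by Corollary \ref{cor:lsc}. So, in view of Theorem \ref{thm:main}, it suffices to prove the inequality $\leq$ in \eqref{eq:inner}. Fix $\ep>0$ and a ball $B_0\Subset\Omega$ centered at $x_0$.

\emph{Step 1: Discretization.} For $k\geq1$, let $\delta_k$ be given by Lemma \ref{lem:tight} i) for $2^{-k}\ep$, and let $\gamma_k>0$ be a $\delta_k/2$-small constant. Choose a finite family $\mathcal E_k$ of Lipschitz functions $\R^n\to[0,1]$ such that for each $x\in\Omega$ some $\eta_{k,x}\in\mathcal E_k$ equals $1$ on $B(x,2^{-k})$ and $0$ outside $B(x,2^{1-k})$. For $\eta\in\mathcal E_k$, let $Q_{k,\eta}$ be given by Lemma \ref{lem:tight} ii) for $\psi=1-\eta$ and $\delta=\delta_k/(2\#\mathcal E_k)$.

Choose regular domains $B_0\subset D_1\Subset D_2\Subset\dots\Subset\Omega$ such that $D_k$ contains all the $Q_{k,\eta}$ and all $x\in\Omega$ with $\dist(x,\bo)\geq2^{-k}$. For $g\in C(\partial D_k)$, let $P_kg\in C(\overline{D_k})$ be its $p$-harmonic extension. Choose $0<r_k\leq2^{-k}$ such that every $p$-harmonic $u:D_{k+1}\to[0,1]$ satisfies $|u(x)-u(z)|\leq\gamma_k$ whenever $x,z\in\partial D_k$ and $|x-z|<r_k$. Finally, take a finite set $X_k\subset\partial D_k$ and a continuous partition of unity $\{\lambda_{k,x}\}_{x\in X_k}$ on $\partial D_k$ with $\supp\lambda_{k,x}\subset B(x,r_k)$.

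For $a:X_k\to[0,1]$ put
\[
I_ka=\sum_{x\in X_k}a(x)\lambda_{k,x},\qquad\Lambda_ka=(P_kI_ka)(x_0).
\]
For $a:X_{k+1}\to[0,1]$ define $F_ka:X_k\to[0,1]$ by
\[
(F_ka)(x)=P_{k+1}(\eta_{k,x}I_{k+1}a)(x).
\]
We claim that
\begin{equation}\label{eq:onestep}
|\Lambda_kF_ka-\Lambda_{k+1}a|\leq2^{-k}\ep.
\end{equation}
Let $v=P_{k+1}I_{k+1}a$, and $u_\eta=P_{k+1}(\eta I_{k+1}a)$ for $\eta\in\mathcal E_k$. Then $u_\eta\leq v\leq u_\eta+1-\eta$ on $\partial D_{k+1}$. Since $\partial D_k$ misses $Q_{k,\eta}$, we get $u_\eta\leq v\leq u_\eta+1-\eta+\rho_\eta$ on $\partial D_k$, where $\rho=\gamma_k+\sum_\eta\rho_\eta$ is $\delta_k$-small. If $z\in\partial D_k$ and $\lambda_{k,x}(z)>0$, then $\eta_{k,x}(z)=1$, and hence $|(F_ka)(x)-v(z)|\leq\rho(z)$. Thus $|I_kF_ka-v|\leq\rho$ on $\partial D_k$, and Lemma \ref{lem:tight} i) gives \eqref{eq:onestep}.

Let $\phi:\R^n\to[0,1]$ be Lipschitz. The functions $P_k\phi-\phi$ are bounded in $W^{1,p}_0(\Omega)$, so every subsequential limit of $P_k\phi$ equals $H_\phi$. Since $r_k\to0$, it follows that $\Lambda_k(\phi|_{X_k})\to H_\phi(x_0)$. Put $V_k(\phi)=\Lambda_1F_1\cdots F_{k-1}(\phi|_{X_k})$. Summing \eqref{eq:onestep}, we obtain
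\begin{equation}\label{eq:value}
\limsup_{k\to\infty}|V_k(\phi)-H_\phi(x_0)|\leq\ep.
\end{equation}

\emph{Step 2: The tree.} Let $T$ consist of the empty sequence and of all sequences $s=(x_1,\dots,x_k)$ with $x_i\in X_i$ and $|x_{i+1}-x_i|\leq3\cdot2^{-i}$. Every node has a successor, because a shortest segment from $x_k$ to $\bo$ has length less than $2^{-k}$ and meets $\partial D_{k+1}$. Each infinite branch $\xi=(x_1,x_2,\dots)$ converges to a point $\pi(\xi)\in\bo$, and $|\pi(\xi)-x_k|\leq6\cdot2^{-k}$. So $\pi$ is continuous on the compact space of branches.

For a subtree $T'$, let $K(T')$ be the image under $\pi$ of its set of infinite branches. This set is compact. By K\"onig's lemma we have the following property.
\begin{itemize}
\item[$(*)$] If $N\subset\R^n$ is open and contains $K(T')$, then for all large $k$, every node $(x_1,\dots,x_k)\in T'$ has $x_k\in N$.
\end{itemize}

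For $s=(x_1,\dots,x_k)$, the number $(F_ka)(x_k)$ depends only on the values $a(y)$ for which $(s,y)\in T$. We denote it by $F_s(a)$ and regard $a$ as a function on the successors of $s$. We also put $F_\emptyset=\Lambda_1$. Each $F_s$ is monotone and $1$-Lipschitz in the maximum norm, and $F_s(0)=0$.

\emph{Step 3: The game.} Fix $\tau\in(0,1)$. The game starts at $s=\emptyset$ with the threshold $t=\tau$. At a node $s$ with threshold $t$, player I chooses a function $a$ on the successors of $s$, with rational values in $[0,1]$, such that $F_s(a)>t$. Player II then chooses a successor $s'$ with $a(s')>0$; there is one since $F_s(0)=0$. The game continues from $s'$ with threshold $a(s')$. Player I wins if the play is infinite and its branch belongs to the Borel set $\pi^{-1}(E)$. By Theorem \ref{thm:martin}, one of the players has a winning strategy.

Suppose that player I has one. Let $T'$ be the subtree of nodes that can be reached when it is used. Then $K=K(T')\subset E$. Each $s\in T'$ is reached with a unique threshold $t(s)$; put $t=0$ outside $T'$. Then $t(s)\leq F_s(t)$ for all $s\in T$. Let $\phi:\R^n\to[0,1]$ be Lipschitz and equal to $1$ near $K$. By $(*)$, for large $k$ we have $t(s)\leq\phi(x_k)$ at all nodes of length $k$. Backward induction gives $\tau\leq V_k(\phi)$, and \eqref{eq:value} gives $H_\phi(x_0)\geq\tau-\ep$. Letting $\phi$ decrease to $\chi_K$, we get from Corollary \ref{cor:lsc} that
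\begin{equation}\label{eq:Iwins}
\omega_p(x_0;K,\Omega)\geq\tau-\ep.
\end{equation}

Suppose instead that player II has a winning strategy. We build a subtree $T'$ and attach to each $s\in T'$ a partial play which follows this strategy and ends at $s$ with some threshold $t(s)$. We start with $t(\emptyset)=\tau$. Let $s\in T'$ have length $k$. A successor $s'$ is put in $T'$ if, after the play attached to $s$, the strategy answers some legal move $a$ by $s'$. In that case let $b(s')$ be the infimum of $a(s')$ over all such moves, and attach to $s'$ the continuation by one of them with
\[
t(s')=a(s')\leq b(s')+2^{-k-1}\ep.
\]
Outside $T'$ put $t=b=1$.

We claim that $F_s(b)\leq t(s)$ for $s\in T'$. Otherwise, by continuity, there is a legal move $a\leq b$ with $a<b$ wherever $b>0$. The strategy answers it by some $s'$ with $0<a(s')<b(s')$, contrary to the definition of $b(s')$. It follows that
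\[
F_s(t)\leq t(s)+2^{-k-1}\ep
\]
for all $s\in T$ of length $k$; outside $T'$ this is trivial.

Since the strategy is winning, $K=K(T')$ is disjoint from $E$. Let $\phi:\R^n\to[0,1]$ be Lipschitz and vanish near $K$. By $(*)$, for large $k$ we have $\phi(x_k)\leq t(s)$ at all nodes of length $k$. Backward induction gives $V_k(\phi)\leq\tau+\ep$, so $H_\phi(x_0)\leq\tau+2\ep$. Letting $\phi$ increase to $1-\chi_K$ and using Corollary \ref{cor:lsc}, we find that $\omega_p(x_0;E,\Omega)\leq\tau+2\ep$.

Consequently, whenever $0<\tau<\omega_p(x_0;E,\Omega)-2\ep$, it is player I who wins, and \eqref{eq:Iwins} holds for some compact $K\subset E$. As $\ep$ is arbitrary, \eqref{eq:inner} follows.
\end{proof}

\section{A nonresolutive Borel function}\label{sec:example}

We now show that continuity on $E$ cannot be replaced by semicontinuity in Theorem \ref{thm:main} vi), and that Theorem \ref{thm:borel} does not extend to functions with three values.

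\begin{thm}\label{thm:example}
Let $n\geq2$ and $1<p<\infty$, $p\neq2$. Let $\Omega\subset\R^n$ be a bounded domain whose intersection with some ball is one half of that ball. Then there are an open set $S\subset\bo$, a compact null set $K\subset\bo\setminus S$ and a constant $M>1$ such that
\[
f=M\chi_S+\chi_K
\]
is not resolutive.
\end{thm}

Note that $f$ differs only on $K$ from the lower semicontinuous, and hence resolutive, function $M\chi_S$.

\begin{proof}
We identify $\R^{n-1}$ with $\{x_n=0\}$. For $z\in\R^{n-1}$ put $\Delta(z,r)=B(z,r)\cap\R^{n-1}$ and $B^+(z,r)=B(z,r)\cap\{x_n>0\}$. We may assume that $\Omega\cap B(0,10)=B^+(0,10)$. We write $\omega(x;E)$ for $\omega_p(x;E,\Omega)$.

\emph{Step 1: Two constants.} There is $c=c(n,p)\in(0,1)$ such that
\begin{equation}\label{eq:c}
\omega((x',t);\Delta(z,r))\geq c
\end{equation}
whenever $x',z\in\Delta(0,1)$, $0<t\leq1$, $t/18\leq r\leq t$ and $|x'-z|\leq2t$. Indeed, the $p$-harmonic measure of $\Delta(z,r)$ in $B^+(z,3r)$ at the point $(z,r)$ is a positive constant by scaling, and we can apply Harnack's inequality along the segment from $(z,r)$ to $(x',t)$.

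There is also $\kappa=\kappa(n,p)\in(0,1)$ with the following property.
\begin{itemize}
\item[$(**)$] If $v\leq1$ is $p$-subharmonic in $B^+(z,3r)$ and $\limsup v\leq0$ at each point of $\{x'\in\R^{n-1}:r<|x'-z|<3r\}$, then $v<\kappa$ on $\{x:|x-z|=2r,\ x_n>0\}$.
\end{itemize}
To see this, scale to $z=0$ and $r=1$. Compare $v$ with the solution for fixed continuous data with values in $[0,1]$, which vanish on $\{x'\in\R^{n-1}:|x'|=2\}$ and equal $1$ outside the annulus. This solution is continuous and less than $1$ on the closed hemisphere of radius $2$.

Put $M=2/c$. Fix $\ep>0$ so small that $\lambda=(1+\ep)\kappa$ satisfies
\begin{equation}\label{eq:gap}
\lambda+M\ep<1-\ep.
\end{equation}
In particular $\ep<c$.

\emph{Step 2: The set $K$.} A bounded $p$-superharmonic function in the half plane, regarded as a function of $(x_1,x_n)$, is $p$-superharmonic in the half space. Hence Theorem \ref{thm:lmw} shows that $\Delta(0,1)$ is a finite union of sets which are null with respect to $B^+(0,10)$. By Theorem \ref{thm:main} they are null with respect to $\Omega$. A closed ball of $\R^{n-1}$ inside $\Delta(0,1)$ is not null. So there is a least $m$ for which some compact set $L\subset\Delta(0,1)$, not null itself, is a union of $m$ null sets $E_1,\dots,E_m$. Clearly $m\geq2$.

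Let $\sigma=\sup_\Omega\omega(\cdot;L)>0$. If $v\in\Lo_{\chi_L}$, then $v\leq\sigma$, and so $v/\sigma\in\Lo_{\chi_L}$. Since $\chi_L$ is resolutive, this forces $\sigma=1$. Choose $x_0\in\Omega$ and then, by \eqref{eq:outer}, an open set $G$ with $E_m\subset G\subset\Delta(0,1)$, such that
\[
\omega(x_0;L)>1-\ep,\qquad\omega(x_0;G)<\ep.
\]
The compact set $K=L\setminus G$ is a union of $m-1$ null sets, so it is null by the minimality of $m$.

\emph{Step 3: The set $S$.} Let
\[
O=\{x'\in\R^{n-1}:\dist(x',L)<\dist(x',\R^{n-1}\setminus G)\}.
\]
Then $L\setminus K\subset O\subset G$ and $\overline O\subset G\cup K$. Put $d(x')=\dist(x',\R^{n-1}\setminus O)\leq1$, and consider the tent
\[
W=\{(x',t):0<t<d(x')\}\subset\Omega.
\]
By \eqref{eq:c} with $z=x'$ and $r=t$, we have $\omega(\cdot;G)\geq c>\ep$ in $W$. Hence $x_0\notin W$.

Take a maximal pairwise disjoint family of sets $\Delta(z_i,3r_i)$ with $z_i\in O$ and $r_i=d(z_i)/6$, and put
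\[
S=\bigcup_i\Delta(z_i,r_i).
\]
Each half ball $B^+(z_i,2r_i)$ lies in $W$. If $x'\in O$, then by maximality $|x'-z_i|<(d(x')+d(z_i))/2$ for some $i$. Since $d$ is $1$-Lipschitz, this implies $d(x')/18\leq r_i\leq d(x')/2$ and $|x'-z_i|\leq2d(x')$. Thus \eqref{eq:c} gives
\begin{equation}\label{eq:roof}
\omega(\cdot;S)\geq c\quad\text{on }\Omega\cap\partial W=\{(x',d(x')):x'\in O\}.
\end{equation}

\emph{Step 4: The upper solution.} Let $u\in\U_f$. By \eqref{eq:roof}, $u\geq Mc=2$ on $\Omega\cap\partial W$, and so $u>1$ near this set. Therefore the function $\tilde u$ which equals $1$ in $W$ and $\min(u,1)$ in $\Omega\setminus W$ is $p$-superharmonic. It is nonnegative, and $\tilde u_*\geq1$ on $O\cup K\supset L$. Since $x_0\notin W$, we get $u(x_0)\geq\tilde u(x_0)\geq\omega(x_0;L)$. Hence
\[
\Hu_f(x_0)>1-\ep.
\]

\emph{Step 5: The lower solution.} Let $v\in\Lo_f$. Then $v\leq M$. Since $f=1$ on $K$, there is an open set $N\subset\R^n$ containing $K$ such that $v<1+\ep$ in $N\cap\Omega$. Let $J=\{i:B(z_i,3r_i)\subset N\}$, and let $F$ be the closure of $\bigcup_{i\notin J}\Delta(z_i,r_i)$. If $x'\in\Delta(z_i,r_i)$, then $5r_i\leq d(x')\leq\dist(x',K)$. So $i\in J$ whenever $\Delta(z_i,r_i)$ comes close enough to $K$. It follows that $F\subset\overline O\setminus K\subset G$.

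The function $f$ vanishes on each annulus $r_i<|x'-z_i|<3r_i$. By $(**)$, for $i\in J$ we have $v<\lambda$ on $\Omega\cap\partial B^+(z_i,2r_i)$, and hence near this set. Define $\tilde v=0$ in $\bigcup_{i\in J}B^+(z_i,2r_i)$ and $\tilde v=(v-\lambda)_+$ in the rest of $\Omega$. These half balls form a locally finite family in $\Omega$, so $\tilde v$ is $p$-subharmonic. Moreover $\tilde v\leq M$, and $\tilde v$ tends to $0$ at every point of $\bo\setminus(F\cup K)$. By Theorem \ref{thm:union} i),
\[
\tilde v(x_0)\leq M\omega(x_0;F\cup K)=M\omega(x_0;F)\leq M\omega(x_0;G)<M\ep.
\]
Since $x_0\notin W$, this gives $v(x_0)\leq\lambda+M\ep$. By \eqref{eq:gap} and Step 4,
\[
\Hl_f(x_0)\leq\lambda+M\ep<1-\ep<\Hu_f(x_0).\qedhere
\]
\end{proof}

\section{Open problems}

Theorem \ref{thm:main} identifies the sets which are negligible for continuous data. The sets which are negligible for all bounded data include those of $p$-capacity zero, by Theorem \ref{thm:cap}. By Theorem \ref{thm:example} they need not include all compact null sets.

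\begin{question}
For $p\neq2$, which sets $E\subset\bo$ satisfy $\Hu_f=\Hu_g$ for all bounded $f$ and $g$ that agree outside $E$?
\end{question}

Our counterexample needs a flat piece of boundary, because it starts from Theorem \ref{thm:lmw}.

\begin{question}
For $p\neq2$, does every bounded domain admit a bounded Borel boundary function which is not resolutive?
\end{question}

\end{document}
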